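\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{facts}[thm]{Facts}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title{Frames, Unbiased Bases and Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real uniform Parseval frames that minimize the worst
reconstruction error caused by $m$ erasures. Let the redundancy be an
integer $r\ge2$, let $m$ be large in terms of $r$, and let the dimension $k$
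be large in terms of $m$. We prove that the error is at least
$(1+\tau_m/\sqrt k)/r$, where $\tau_m$ is the largest eigenvalue of the
$r$-partite Tur\'an graph on $m$ vertices. Equality holds exactly for unions
of $r$ mutually unbiased bases. Whenever such bases exist they are therefore
the only optimal frames, just as equiangular frames are for two erasures.
The main tool is an inequality that combines the Welch bound with the
theorem of Motzkin and Straus.
\end{abstract}

\maketitle

\section{Introduction}

A Parseval frame encodes a vector by a redundant list of coefficients. The
basic design problem is to choose the frame so that the loss of any $m$
coefficients does as little harm as possible. For one erasure the best frames
are the uniform ones \cite{CK}. For two erasures they are the two-uniform, or
equiangular, frames, provided these exist \cite{HP,SH}. The reason is the
Welch bound \cite{We} and its case of equality.

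Bodmann and Paulsen \cite{BP} took up the case of more erasures. They
expressed the error of a real two-uniform frame through the induced subgraphs
of an associated graph, and used this to compare two-uniform frames with each
other. Hoffman and Solazzo \cite{HS} treated three erasures for complex
equiangular frames. Upper bounds for the effect of many erasures on mutually
unbiased bases appear in \cite{FM,SS}. These results leave open which of all
uniform frames of a given size are best for $m$ erasures.

We answer this question for real frames of integer redundancy $r$, when
$m\ge m_0(r)$ and the dimension $k\ge k_0(r,m)$ admits $r$ mutually unbiased
bases. This includes every large power of $4$. If $r$ divides $m$, the result
(Theorem~\ref{main}) says that the worst error of a real uniform Parseval
frame $F$ satisfies
\[
 e_m^\infty(F)\ \ge\ \frac1r+\frac{(r-1)\,m}{r^2\sqrt k},
\]
with equality if and only if $F$ is a union of $r$ mutually unbiased bases.
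There is no error term. In particular, two-uniform frames are not optimal in
this range. The theorem also gives the exact minimum of the restricted
isometry constant of order $m$ over real unit norm tight frames of these
sizes. The proof does not produce explicit values of $m_0$ and $k_0$.

The Welch bound controls the squares of the inner products, whereas the error
is governed by their absolute values on small sets of vectors. We pass from
one to the other by a random greedy choice of weights in the quadratic
program of Motzkin and Straus \cite{MS}. The rest of the proof follows the
stability method of Simonovits \cite{Si}: a good frame is first shown to be
close to the expected one, and then to be equal to it. We use the graph
limits of \cite{LS,BCLSV} for the first of these steps.

Section~2 fixes the notation. Section~3 attaches a limit to a sequence of
frames. In Section~4 we prove the lower bound for such limits and study near
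equality. Section~5 shows that unbiased bases have no competitors close to
them. Section~6 contains the main theorem and examples.

\section{Preliminaries and Notation}

Throughout, $r\ge2$ is a fixed integer, $n=rk$, and frames are real unless we
say otherwise. We write $x_+=\max(x,0)$ and $x_-=(-x)_+$.

\begin{defn}
A {\bf uniform $(n,k)$-frame} is a family $F=\{f_1,\dots,f_n\}\subset\R^k$
such that the vectors $g_u=\sqrt r f_u$ have length one and
$\sum_u g_ug_u^*=rI$. Let $P=(\ip{f_u}{f_v})$ be its Grammian. The
{\bf error for $m$ erasures} is
\[
 e_m^\infty(F)=\max_{|S|=m}\Bigl\|\sum_{u\in S}f_uf_u^*\Bigr\|
 =\max_{|S|=m}\|P_S\|,
\]
where $P_S$ is the principal submatrix on $S$. We call $F$ a {\bf union of
unbiased bases} if the $g_u$ split into $r$ orthonormal bases and
$|\ip{g_u}{g_v}|=1/\sqrt k$ for vectors in different bases.
\end{defn}

Put $Q=\sqrt k\,(rP-I)$. This is a symmetric matrix with zero diagonal. If
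$\Lambda_m(Q)$ denotes the maximum of $\lambda_{\max}(Q_S)$ over $|S|=m$, then
\begin{equation}\label{eq:error}
 e_m^\infty(F)=\frac1r\Bigl(1+\frac{\Lambda_m(Q)}{\sqrt k}\Bigr).
\end{equation}
For $m\ge2$, all entries of $Q$ are at most $\Lambda_m(Q)$ in absolute value.

The {\it Tur\'an graph} on $m$ vertices is the complete $r$-partite graph
whose classes differ in size by at most one. Let $\tau_m$ be its largest
adjacency eigenvalue. For class sizes $m_1,\dots,m_r$, the positive
eigenvalue $\lambda$ of a complete multipartite graph solves
$\sum_a m_a/(\lambda+m_a)=1$. By concavity, the Tur\'an graph maximizes
$\lambda$, and
\[
 (1-1/r)m-1\le\tau_m\le(1-1/r)m .
\]
The lower bound comes from the minimum degree, and the upper bound is an
equality when $r$ divides $m$. For a union of unbiased bases, the absolute
values of the entries of $Q_S$ form the adjacency matrix of a complete
$r$-partite graph. Thus such a frame satisfies
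\begin{equation}\label{eq:upper}
 \|Q_S\|\le\tau_m\qquad(|S|=m).
\end{equation}

We give each point of $\{1,\dots,n\}$ the mass $1/k$ and regard $Q$ as a
kernel $q(u,v)$. Its norm as an integral operator is
\begin{equation}\label{eq:op}
 \|q\|_{op}=\|Q\|/k\le r/\sqrt k .
\end{equation}

\begin{defn}
A bounded real symmetric kernel $q$ on a measure space $(\Omega,\mu)$ of total
mass $r$ is a {\bf frame kernel} if, for almost all $u$, all $h\in L^2$ and
all measurable $X\subset\Omega$,
\begin{gather}
 \int q(u,v)^2\,dv=r-1,\tag{K1}\\
 \iint q(u,v)^2h(u)h(v)\,du\,dv\ge\Bigl(\int h\Bigr)^2-\int h^2,\tag{K2}\\
 \int_\Omega\Bigl(\int_Xq(u,v)^2\,dv-1\Bigr)_+^2du\le r\iint_{X\times X}q^2.
 \tag{K3}
\end{gather}
The kernel of a partition of $\Omega$ is $0$ on pairs in the same part and
$1$ on all other pairs. We call $q$ {\bf partite} if $|q|$ is the kernel of
a partition into $r$ sets of measure $1$. A sequence $q_\ell$ is
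{\bf asymptotically partite} if $|q_\ell|$ has $L^2$-distance $o(1)$ from the
kernel of a partition into $r$ sets of measure $1+o(1)$.
\end{defn}

The kernel of a frame is partite exactly when the frame is a union of
unbiased bases.

\begin{lemma}
The kernel of a uniform $(n,k)$-frame is a frame kernel.
\end{lemma}

\begin{proof}
Tightness gives (K1). Condition (K2) is the Welch bound with weights, namely
$\tr A^2\ge(\tr A)^2/k$ for $A=\sum_uh(u)g_ug_u^*$. For (K3), let
$S_X=\sum_{v\in X}g_vg_v^*$ and $A=(S_X-I)_+$. Since $S_X$ and
$I+Q_X/\sqrt k$ have the same nonzero eigenvalues,
$\tr A^2\le k\iint_{X\times X}q^2$. Moreover,
\[
 \int_Xq(u,v)^2\,dv-1\le\ip{(S_X-I)g_u}{g_u}\le\|Ag_u\|,
\]
and $\sum_u\|Ag_u\|^2=r\tr A^2$.
\end{proof}

We will use the condition $\Lambda_m\le\tau_m$ in an averaged form. The
{\it $t$-template}, for $t\ge2$, is a set of $rt$ positions divided into $r$
classes of size $t$. A pair of distinct positions is {\it inner} if it lies
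in one class and {\it crossing} otherwise. For an array $z=(z_{ij})$ indexed
by the unordered pairs, put
\[
 \mathcal A_\kappa(z)=(r-1)\av_{\text{crossing}}z_{ij}
 +\kappa\av_{\text{inner}}z_{ij},
\]
where $\av$ denotes the average.

\begin{lemma}\label{average}
For $m\ge8r$ there is $\kappa_m\in[3/4,2]$ with the following property. If
$z$ is a symmetric matrix with zero diagonal on the
$\lceil m/r\rceil$-template and $\Lambda_m(z)\le\tau_m$, then
$\mathcal A_{\kappa_m}(z)\le r-1$.
\end{lemma}

\begin{proof}
Let $x$ be the positive unit eigenvector of the Tur\'an graph. It is constant
on classes. The sum of $x_ix_j$ over ordered pairs in different classes is
$\tau_m$. The sum $\tau_m'$ over ordered pairs $i\ne j$ in the same class is
a convex combination of the numbers $m_a-1$, so $m/r-2\le\tau'_m\le m/r$.

Match the classes of the graph at random with those of the template, and embed
each class by a random injection. Evaluating the quadratic form of $z$ at the
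image of $x$ and averaging gives
\[
 \tau_m\av_{\text{crossing}}z_{ij}+\tau_m'\av_{\text{inner}}z_{ij}\le\tau_m .
\]
Take $\kappa_m=(r-1)\tau_m'/\tau_m$.
\end{proof}

\section{Frames and Graph Limits}

We identify the kernel of a frame with a step function on $[0,r]^2$. For a
kernel $W$ on $[0,r]$, let $\Lambda_m(W)$ be the essential supremum, over
$x_1,\dots,x_m$, of the largest eigenvalue of the matrix with zero diagonal
and off-diagonal entries $W(x_i,x_j)$.

\begin{facts}\label{facts}
(i) \cite{LS} Every sequence of symmetric matrices with entries in a compact
interval and orders tending to infinity has a subsequence with a limit $\nu$
in the following sense. The function $\nu$ is a symmetric measurable map from
$[0,r]^2$ to the probability measures on that interval. For every $N$, the
off-diagonal part of a random $N\times N$ principal submatrix converges in
distribution to the array obtained by choosing $x_1,\dots,x_N$ uniformly and
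then drawing the entries independently from the measures $\nu(x_i,x_j)$.

(ii) \cite{BCLSV} If the homomorphism densities of such a sequence of matrices
converge to those of a bounded kernel $A$, then the indices can be relabeled
so that the step functions converge to $A$ in the cut norm. Being uniformly
bounded, they then also converge in the operator norm on $L^2$.
\end{facts}

\begin{proposition}\label{limit}
Let $q_\ell$ be the kernels of uniform frames with $k\to\infty$ and
$\Lambda_m(Q_\ell)\le\lambda$, where $m\ge2$ and $\lambda$ are fixed. Pass to
a subsequence with a limit $\nu$. Let $W(x,y)$ be the square root of the
second moment of $\nu(x,y)$, and let $H(x,y)$ be half the diameter of its
support. Then $W$ is a frame kernel, $q_\ell^2\to W^2$ in the cut norm after
relabeling, and
\[
 W\le H,\qquad\Lambda_m(W)\le\Lambda_m(H)\le\lambda .
\]
\end{proposition}

\begin{proof}
The convergence of $q_\ell^2$ follows from Facts~\ref{facts}. Conditions
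(K1)--(K3) pass to the limit, since $h$ and $X$ can be approximated by step
functions and by unions of steps.

By \eqref{eq:op}, the density of four-cycles in $q_\ell$ tends to zero. Hence
the kernel formed by the means of the measures $\nu(x,y)$ vanishes. So $W^2$
is the variance of $\nu$, and $W\le H$.

For almost all $x_1,\dots,x_m$, the product of the measures $\nu(x_i,x_j)$ is
supported on the closed set of matrices with $\lambda_{\max}\le\lambda$. Given
signs $\sigma_1,\dots,\sigma_m$, take as the $(i,j)$ entry the largest point
in the support of $\nu(x_i,x_j)$ if $\sigma_i\sigma_j=1$, and the smallest
point otherwise. Conjugate this matrix by the diagonal matrix of signs and
average over $\sigma$. The result has entries $H(x_i,x_j)$, so convexity gives
$\Lambda_m(H)\le\lambda$. Finally, the largest eigenvalue of a nonnegative
matrix is monotone in its entries.
\end{proof}

\begin{defn}
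A number $L$ is a {\bf Motzkin--Straus bound} for a kernel $W\ge0$ if, for
every $N$, almost all $x_1,\dots,x_N$ and all $w_1,\dots,w_N\ge0$,
\[
 \sum_{i\ne j}w_iw_jW(x_i,x_j)\le L\Bigl(\sum_iw_i\Bigr)^2 .
\]
\end{defn}

\begin{lemma}\label{blowup}
Let $W\ge0$ be a bounded symmetric kernel on $[0,r]$ and let $m\ge2$. Then
$\Lambda_m(W)/(m-1)$ is a Motzkin--Straus bound for $W$. If $m\ge8r$ and
$\Lambda_m(W)\le\tau_m$, then $W\le3$ and
\[
 \mathcal A_{2\kappa_m/3}\bigl((W(x_i,x_j))\bigr)\le r-1
\]
for almost all families $(x_i)$ indexed by the $3$-template.
\end{lemma}

\begin{proof}
For a map $\phi:\{1,\dots,m\}\to\{1,\dots,N\}$, let $M_\phi$ have entries
$W(x_{\phi(i)},x_{\phi(j)})$ if $\phi(i)\ne\phi(j)$ and $0$ otherwise. We
claim that $\lambda_{\max}(M_\phi)\le\Lambda_m(W)$ almost everywhere.

If not, there are rationals $c_{ab}\ge0$ such that the inequality fails with
$c_{ab}$ in place of $W(x_a,x_b)$, while the conditions
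$W(x_a,x_b)\ge c_{ab}$ hold together on a set of positive measure. Replace one
variable by two independent copies, each subject to the same conditions. By
the Cauchy--Schwarz inequality, the new conditions still hold on a set of
positive measure. Repeating this and using monotonicity contradicts the
definition of $\Lambda_m(W)$.

For the first assertion, choose the values of $\phi$ independently with
probabilities proportional to $w_a$, and average the quadratic form of
$M_\phi$ at the constant unit vector. Taking $N=2$ gives
$W\le\tau_m/\sqrt{\lfloor m^2/4\rfloor}\le3$. For the last assertion, repeat
the proof of Lemma~\ref{average}, but send each vertex independently to one
of the three positions of its class. Two vertices in one class are then
separated with probability $2/3$.
\end{proof}

\section{Kernels and Error Bounds}

\subsection{A lower bound}
For a frame kernel $W\ge0$ on $[0,r]$, write $U=1-W^2$ and $W_x=W(x,\cdot)$.
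Viewed as an integral operator, $U$ satisfies $U1=1$ by (K1) and $U\le I$ by
(K2). If $W$ takes only the values $0$ and $1$, then the last assertion of
the next theorem follows from (K1) by averaging. The difficulty in general is
that $W$ may be larger than $1$ on some pairs and smaller on others.

\begin{theorem}\label{greedy}
Let $W\ge0$ be a frame kernel with Motzkin--Straus bound $L<1$. Then
\[
 \frac1{1-L}\ \ge\ r+\frac1{r^2}\int\ip{(I-U)W_x}{W_x}\,dx .
\]
In particular, $L\ge1-1/r$.
\end{theorem}

\begin{proof}
We start with an elementary inequality. For real $a,b$ and $R\le1$,
\begin{equation}\label{eq:pair}
 (a-b_+R)_+^2+(b-a_+R)_+^2\ \ge\ a_+^2+b_+^2-2a_+b_+(2R-R^2).
\end{equation}
This is clear if $a\le0$ or $b\le0$, so assume $a\ge b>0$. If $b\ge aR$, the
difference of the two sides is $R^2(a-b)^2$. If $b<aR$, it is
$b(1-R)\bigl(2aR-b(1+R)\bigr)$, which is also nonnegative.

Now let $R(x,y)=1-W(x,y)$, so that $2R-R^2=U$. Choose $x_1,x_2,\dots$
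independently and uniformly from $[0,r]$, and define
\[
 h_0=1,\qquad w_j=h_{j-1}(x_j)_+,\qquad h_j=h_{j-1}-w_jR(x_j,\cdot).
\]
With $s_j=w_1+\dots+w_j$, put
\[
 \Theta_j=2s_j-s_j^2+\sum_{i,i'\le j,\ i\ne i'}w_iw_{i'}W(x_i,x_{i'}).
\]
By hypothesis, $\Theta_j\le2s_j-(1-L)s_j^2\le1/(1-L)$ almost surely. Also
\[
 \Theta_j-\Theta_{j-1}=2w_jh_{j-1}(x_j)-w_j^2=w_j^2 .
\]

Condition on $x_1,\dots,x_{j-1}$ and write $h=h_{j-1}$. Then
$\E w_j^2=\frac1r\int h_+^2$. Symmetrizing in $x,y$ and applying
\eqref{eq:pair}, we obtain
\[
 \E\int(h_j)_+^2=\frac1r\iint\bigl(h(y)-h(x)_+R(x,y)\bigr)_+^2\,dx\,dy
 \ge\int h_+^2-\frac1r\ip{Uh_+}{h_+}.
\]
So the conditional mean of the increment of
$\Phi_j=\Theta_j+\int(h_j)_+^2$ is at least
$\frac1r\ip{(I-U)h_+}{h_+}\ge0$. Since $\Phi_0=r$ and $h_1=W_{x_1}$,
\[
 \E\Phi_j\ge r+\frac1{r^2}\int\ip{(I-U)W_x}{W_x}\,dx\qquad(j\ge2).
\]
Finally, $\sum_j\E w_j^2\le1/(1-L)$, so
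$\E\int(h_j)_+^2=r\,\E w_{j+1}^2\to0$. Hence
$\limsup_j\E\Phi_j\le1/(1-L)$.
\end{proof}

Together with Proposition~\ref{limit} and Lemma~\ref{blowup}, this already
shows that unbiased bases are nearly optimal for every fixed $m$.

\begin{corollary}
For fixed $m\ge2$ and $k\to\infty$, every uniform $(rk,k)$-frame satisfies
$\Lambda_m(Q)\ge(1-1/r)(m-1)-o(1)$.
\end{corollary}

\subsection{Near equality}

\begin{proposition}\label{stable}
A sequence of frame kernels with $0\le W\le3$ and with Motzkin--Straus bounds
$L\to1-1/r$ is asymptotically partite.
\end{proposition}

\begin{proof}
By Theorem~\ref{greedy}, $\int\ip{(I-U)W_x}{W_x}\,dx=o(1)$. Let $\Pi$ be the
spectral projection of $U$ for the eigenvalues above $1/2$. Its rank is at
most $4\iint U^2=O(1)$. Since $I-U$ is positive and bounded,
\begin{equation}\label{eq:fixed}
 \int\|W_x-UW_x\|^2dx=o(1),\qquad\int\|W_x-\Pi W_x\|^2dx=o(1).
\end{equation}

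We first show that
\begin{equation}\label{eq:trace}
 \iint U(x,y)W(x,y)\,dx\,dy\ge-o(1).
\end{equation}
Fix $\gamma>0$. Partition $[0,r]$ into $O_\gamma(1)$ cells on which
$\Pi W_x$ varies by at most $\gamma$ in norm. Choose $x$ uniformly, and then
$x'$ uniformly from the cell of $x$. The density of $(x,x')$ has $L^2$-norm
$O_\gamma(1)$. So \eqref{eq:fixed} gives
\[
 \E\ip{U_{x'}}{W_x}=\E\,(UW_x)(x')=\E W(x,x')+o(1)\ge-o(1).
\]
Moreover, $\E\|U_x-U_{x'}\|\le6\,\E\|W_x-W_{x'}\|\le6\gamma+o(1)$. Thus
$\E\ip{U_x}{W_x}\ge-O(\gamma)-o(1)$, which proves \eqref{eq:trace}.

Equal weights on many random points show that $\iint W\le r^2L$. Pointwise
$W(1-W)^2=2W-2W^2-U\cdot W$. Hence, by (K1) and \eqref{eq:trace},
\[
 \iint W(1-W)^2\le2r^2L-2r(r-1)+o(1)=o(1).
\]
Consequently both $U$ and $1-W$ have $L^2$-distance $o(1)$ from the indicator
$\Gamma$ of $\{W<1/2\}$.

Let $Y_x=\{y:\Gamma(x,y)=1\}$. By \eqref{eq:fixed} and $U1=1$, all $x$ outside
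a set of measure $o(1)$ satisfy
\[
 \mu(Y_x)=1+o(1),\qquad\|\Gamma1_{Y_x}-1_{Y_x}\|=o(1).
\]
For such an $x$ we have $\iint_{Y_x\times Y_x}\Gamma=1+o(1)$. Also
$\mu(Y_x\cap Y_y)=(\Gamma1_{Y_x})(y)$ is $o(1)$ for all $y\notin Y_x$ outside
a set of measure $o(1)$. We can therefore choose $r$ such points one after
another so that their sets $Y_x$ overlap in measure $o(1)$. As
$\iint\Gamma=r+o(1)$, the squares of these sets carry all but $o(1)$ of
$\Gamma$. Changing the sets by measure $o(1)$ gives the required partition.
\end{proof}

\section{Frames Close to Unbiased Bases}

We need to pass from approximate to exact structure twice, once for limits
and once for frames. To treat both cases together, we consider sequences of
frame kernels of either of two kinds, each with a {\it sign kernel} $s$.
\begin{itemize}
\item[(F)] The $q_\ell$ come from uniform frames with $k\to\infty$. Here
$s=1$ where $q_\ell\ge0$, and $s=-1$ elsewhere.
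\item[(N)] The $q_\ell$ are nonnegative kernels on $[0,r]$. Here $s=0$, and
we read $1/k$ as $0$.
\end{itemize}

A {\it signed point} is a point of $\Omega$ together with a sign. We extend
$q$ and $s$ to signed points by multiplying their values by the two signs. A
{\it configuration} is a family $(v_i)$ of signed points indexed by the
$t$-template. Its weight is
\[
 \omega=\prod_{ij\text{ crossing}}\bigl(1+s(v_i,v_j)\bigr).
\]
It is {\it admissible} if $\omega>0$ and the underlying points are distinct.
We set
\[
 Z_{ij}=\begin{cases}|q(v_i,v_j)|-1&\text{if $ij$ is crossing,}\\
 q(v_i,v_j)&\text{if $ij$ is inner.}\end{cases}
\]

\begin{proposition}\label{exact}
Fix $t\ge2$ and $B$. Let $q_\ell$ be an asymptotically partite sequence of
frame kernels of kind {\rm(F)} or {\rm(N)}, with $|q_\ell|\le B$. Suppose
there are $\kappa=\kappa^{(\ell)}\in[1/2,2]$ such that
\begin{equation}\label{eq:hyp}
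 \mathcal A_\kappa(Z)\le0\quad\text{for almost every admissible configuration.}
\end{equation}
Then $q_\ell$ is partite for all large $\ell$.
\end{proposition}

\begin{proof}
We omit the index $\ell$ and ignore null sets. Constants depend only on
$r,t,B$. Let $\Omega_1,\dots,\Omega_r$ be the approximating partition, and let
$\epsilon=o(1)$ be the $L^2$-distance of its kernel from $|q|$. Positions in
class $a$ will be filled from part $a$.

In case (F) we have $|s-q|=\bigl||q|-1\bigr|$. So by \eqref{eq:op} the
restriction of $s$ to a product of two different parts has operator norm
$o(1)$. In case (N) this is trivial. Thus there is $\delta=o(1)$ such that
\begin{equation}\label{eq:count}
 |\E\,s(v,v')\phi(v)\psi(v')|\le\delta\|\phi\|_2\|\psi\|_2
\end{equation}
for independent uniform signed points $v,v'$ in different parts.

\medskip
\noindent{\it Step 1. Sorting the points.}
For $u\in\Omega$, define $w_b\ge0$ and $\Delta_a(u)$ by
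\[
 w_b^2=\int_{\Omega_b}q(u,v)^2dv,\qquad
 \Delta_a(u)=\int\bigl(|q(u,v)|-1_{v\notin\Omega_a}\bigr)^2dv .
\]
Fix a small $\eta>0$. We claim that for large $\ell$, every $u$ with
$\max_bw_b^2\le1+\eta$ has $\Delta_a(u)\le C_0\eta$ for some $a$.

Choose $a$ with $w_a$ smallest. Then $w_a^2\le1-1/r$ by (K1). Let $y_b$ be the
largest number for which $\{v\in\Omega_b:|q(u,v)|\ge y_b\}$ has measure at
least $\eta$. Then $|q(u,\cdot)|\le y_b$ on all but measure $\eta$ of
$\Omega_b$, so $w_b^2\le y_b^2+O(\eta)$.

Place $u$ in class $a$. Fill the other positions at random from the sets just
described, with signs that make $q(u,v_i)$ and $s(u,v_i)$ nonnegative. Expand
the factors of $\omega$ that do not involve $u$. By \eqref{eq:count},
$\E\omega\ge1-o(1)$, so the configuration is admissible with probability
bounded away from zero. With probability $1-o(1)$, all $Z_{ij}$ that do not
involve $u$ are at most $\eta$ in absolute value. Hence \eqref{eq:hyp} gives
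\begin{equation}\label{eq:vertex}
 \sum_{b\ne a}(y_b-1)+\kappa y_a\le O(\eta).
\end{equation}
Since $y_b\ge w_b-O(\sqrt\eta)$ and $\sum_{b\ne a}(1-w_b^2)=w_a^2$, it follows
that
\[
 \frac{w_a}2\le\sum_{b\ne a}\frac{1+\eta-w_b^2}{1+w_b}+O(\sqrt\eta)
 \le\frac{w_a^2}{1+w_a}+O(\sqrt\eta).
\]
As $w_a$ is bounded away from $1$, this forces $w_a=O(\sqrt\eta)$. For
$b\ne a$ we get $w_b^2=1+O(\eta)$ from (K1), and then $y_b=1+O(\eta)$ from
\eqref{eq:vertex}. Therefore
$\int_{\Omega_b}|q(u,v)|\,dv\ge(w_b^2-O(\eta))/y_b=1-O(\eta)$. Expanding the
square in $\Delta_a(u)$ proves the claim.

Now let $\eta\to0$ so slowly that the claim remains true and
$\epsilon+1/k=o(\eta^4)$. Put
\[
 X_a=\{u:\Delta_a(u)\le C_0\eta\},\qquad X=\bigcup_aX_a,
\]
\[
 \theta=\mu(\Omega\setminus X),\qquad\iota=\sum_a\iint_{X_a\times X_a}q^2 .
\]
The $X_a$ are disjoint. By Markov's inequality, $X_a$ differs from $\Omega_a$
by measure $O(\epsilon^2/\eta)$, and so $\iota=O(\epsilon^2/\eta)$. Each
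$u\notin X$ has $\int_{X_b}q(u,v)^2dv>1+\eta/2$ for some $b$. By (K3),
$\theta=O(\iota/\eta^2)$. Finally, (K2) with $h=1_{X_a}$ gives
$\mu(X_a)\le1+\iota$, whence $\mu(X_a)=1+O(\theta+\iota)$.

From now on the parts are the $X_a$. Estimate \eqref{eq:count} holds for them
with a new $\delta=o(1)$. On $X\times X$, let $D=|q|$ within a part and
$D=|q|-1$ between parts. Define
\[
 p=\|D_+\|_{L^2(X\times X)},\qquad\beta(u)=p+\|D_+(u,\cdot)\|_{L^2(X)} .
\]
Then $\iota\le p^2$. If $p=0$, then $\iota=\theta=0$, all parts have measure
$1$, and $|q|\le1$, so (K1) shows that $q$ is partite. We therefore suppose
that $p>0$ along a subsequence and seek a contradiction. We have
\begin{equation}\label{eq:sizes}
 \sup\beta=o(1),\quad\|\beta\|_2=O(p),\quad\theta+\iota=o(p),\quad
 (\theta+\iota)/k=o(p^2).
\end{equation}

Between parts, put $\widehat D=(q^2-1)/2=D+D^2/2$. For $u\in X_a$ and
$b\ne a$, let $\rho_b(u)$ be the average of $\widehat D(u,\cdot)$ over $X_b$.
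By (K1), uniformly in $u$,
\begin{equation}\label{eq:rows}
 \sum_{b\ne a}\rho_b(u)=O\bigl(\beta(u)^2+\theta+\iota\bigr)=o(\beta(u)).
\end{equation}
Since $\widehat D\le CD_+-D_-/2$, this implies
\begin{equation}\label{eq:L1}
 \int_X|D(u,v)|\,dv=O(\beta(u)),\qquad\iint_{X\times X}|D|=O(p).
\end{equation}

\medskip
\noindent{\it Step 2. A bound for single pairs.}
We show that, outside a set of pairs of measure $o(p^2)$,
\begin{equation}\label{eq:crude}
 D_+(u,v)\le C\bigl(\beta(u)+\beta(v)\bigr).
\end{equation}
Call distinct $u,v\in X$ {\it exceptional} if
$|\int_{X_b}s(u,w)s(v,w)\,dw|>1/2$ for some part $X_b$ containing neither of
them. This can occur only in case (F). On $X_b$, the rows of $s$ and $q$ at
$u$ and at $v$ differ by $O(\sqrt\eta)$ in $L^2$. Also
$\int_{X_b}q(u,w)q(v,w)\,dw=\ip{S_{X_b}g_u}{g_v}$ and
$|\ip{g_u}{g_v}|\le B/\sqrt k$. An exceptional pair therefore has
$|\ip{(S_{X_b}-I)g_u}{g_v}|>1/4$. On the other hand,
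\begin{align*}
 \sum_{u,v}\ip{(S_{X_b}-I)g_u}{g_v}^2&=r^2\tr(S_{X_b}-I)^2\\
 &=r^2k\Bigl(1-\mu(X_b)+\iint_{X_b\times X_b}q^2\Bigr).
\end{align*}
So the exceptional pairs have measure $O((\theta+\iota)/k)=o(p^2)$.

Given any other pair of distinct points, place them in their classes with
signs that make $q(u,v)$ and $s(u,v)$ nonnegative. Fill the remaining
positions with independent uniform signed points. At a remaining position,
the product of the factors of $\omega$ that join it to $u$ or $v$ has mean at
least $1/3$. By \eqref{eq:count}, the factors that join two remaining
positions change $\E\omega$ by $o(1)$. So the configuration is admissible
with probability bounded away from zero. By \eqref{eq:L1}, the sum of
$|Z_{ij}|$ over the pairs other than the given one has mean
$O(\beta(u)+\beta(v))$. Markov's inequality and \eqref{eq:hyp} now give
\eqref{eq:crude}.

It follows that for every symmetric set $\mathcal R\subset X\times X$,
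\begin{equation}\label{eq:upgrade}
 \iint_{\mathcal R}D_+^2\le C\iint_{\mathcal R}\beta(u)D_+(u,v)\,du\,dv+o(p^2).
\end{equation}

\medskip
\noindent{\it Step 3. An averaged inequality.}
Fill all positions with independent uniform signed points. Label one position
$1$, let $a$ be its class, and write $\beta_1=\beta(v_1)$. Let $\widehat Z$ be
obtained from $Z$ by replacing $D$ with $\widehat D$ on crossing pairs. Fix
$j\ne1$ and a function $\chi=\chi(v_1,v_j)$ with values in $[0,1]$. If $1j$ is
crossing, assume that $\chi$ does not depend on the signs. We claim that
\begin{equation}\label{eq:key}
 \E\bigl[\beta_1\chi\,\mathcal A_\kappa(\widehat Z)\bigr]\le o(p^2).
\end{equation}

Let $T\to\infty$ so slowly that $T\delta\to0$ and $T^2\sup\beta\to0$. For a
pair $e$ of positions, put $T_e=T\beta_1$ if $1\in e$ and $T_e=Tp$ otherwise.
Let $Z'_e$ be the point of $[-T_e,T_e]$ nearest to $Z_e$, and let $D_e$ be the
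value of $D$ on the pair. Since $x+x^2/2$ is increasing for $x\ge-1$,
\[
 \widehat Z_e\le Z'_e+T_e^2/2+C(D_e)_+^2/T_e .
\]
The last two terms, multiplied by $\beta_1$, have mean $o(p^2)$. So it
suffices to prove \eqref{eq:key} with $Z'$ in place of $\widehat Z$.

Condition on $v_1$. By \eqref{eq:L1}, with probability $1-O(1/T+1/k)$ the
points are distinct and $Z'=Z$. In that event
$\omega\mathcal A_\kappa(Z')\le0$ by \eqref{eq:hyp}. In any event
$\mathcal A_\kappa(Z')\le C\sum_e(D_e)_+$, and this sum has conditional
$L^2$-norm $O(\beta_1)$. The Cauchy--Schwarz inequality gives
\[
 \E\bigl[\omega\beta_1\chi\,\mathcal A_\kappa(Z')\bigr]
 \le o(1)\,\E\beta_1^2=o(p^2).
\]

It remains to remove $\omega$. On expanding the product, we must show that
\[
 \E\Bigl[\beta_1\chi Z'_e\prod_{il\in\mathcal H}s(v_i,v_l)\Bigr]=o(p^2)
\]
for each pair $e$ and each nonempty set $\mathcal H$ of crossing pairs.

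Suppose $1\in e$. If some pair of $\mathcal H$ avoids position $1$, apply
\eqref{eq:count} to that pair with the other points fixed. The result is
$O(\delta T\,\E\beta_1^2)=o(p^2)$. Otherwise take $1l\in\mathcal H$. Changing
the sign of $v_l$ reverses exactly one factor, so the mean is zero.

Suppose $1\notin e$. If $\mathcal H$ contains a pair other than $e$ and $1j$,
then \eqref{eq:count} applied to that pair gives
$O(\delta Tp\|\beta\|_2)=o(p^2)$. Otherwise the mean is zero. To see this,
change the sign of $v_1$ if $1j\in\mathcal H$, and the sign at an end of $e$
other than $j$ if $\mathcal H=\{e\}$. This proves \eqref{eq:key}.

\medskip
\noindent{\it Step 4. Conclusion.}
We first note that
\begin{equation}\label{eq:mean}
 \E\bigl[\beta_1\mathcal A_\kappa(\widehat Z)\bigr]=o(p^2).
\end{equation}
Indeed, the inner terms have mean zero. Let $\bar\rho_{bc}$ be the average of
$\widehat D$ over $X_b\times X_c$. Given $v_1$, the sum of the crossing
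entries of $\widehat Z$ has mean
\[
 t\sum_{b\ne a}\rho_b(v_1)+t^2\sum_{b<c}\bar\rho_{bc}
 -t\sum_{b\ne a}\bar\rho_{ab}.
\]
This is $o(\beta_1)$ by \eqref{eq:rows}, which also gives
$\sum_{c\ne b}\bar\rho_{bc}=o(p)$ for every $b$.

Take $j$ in class $a$ and $\chi=\frac12\bigl(1+\sgn q(v_1,v_j)\bigr)$. By a
change of sign, $\E[\beta_1\sgn q(v_1,v_j)\widehat Z_e]=0$ for $e\ne1j$. So
\eqref{eq:key} and \eqref{eq:mean} give
\begin{equation}\label{eq:inner}
 \iint_{X_a\times X_a}\beta(u)D_+(u,v)\,du\,dv=o(p^2).
\end{equation}
This holds for every $a$, and \eqref{eq:upgrade} yields $\iota=o(p^2)$. By
(K3) and \eqref{eq:sizes}, the positive part of each $\rho_b$ now has
$L^2$-norm $o(p)$. By \eqref{eq:rows}, the same is true of $\rho_b$ itself.

Finally, take $j$ in a class $b\ne a$, and let $\chi$ be the indicator of
$D(v_1,v_j)>0$. The inner terms in \eqref{eq:key} vanish. A crossing pair
$e\ne1j$ has an end outside $\{1,j\}$. Averaging over that end replaces
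$\widehat Z_e$ by a value of some $\rho_c$, so this term is $o(p^2)$ by the
Cauchy--Schwarz inequality. For $e=1j$ we have $\chi\widehat Z_e\ge(D_e)_+$.
Thus \eqref{eq:inner} also holds on $X_a\times X_b$. Now \eqref{eq:upgrade}
with $\mathcal R=X\times X$ gives $p^2=o(p^2)$, a contradiction.
\end{proof}

\section{Optimal Frames and Examples}

\begin{theorem}\label{main}
For each integer $r\ge2$ there is $m_0$, and for each $m\ge m_0$ there is
$k_0$, such that every real uniform $(rk,k)$-frame $F$ with $k\ge k_0$
satisfies
\[
 e_m^\infty(F)\ \ge\ \frac1r\Bigl(1+\frac{\tau_m}{\sqrt k}\Bigr).
\]
Equality holds if and only if $F$ is a union of unbiased bases.
\end{theorem}

\begin{proof}
We first claim that there is $m_0\ge8r$ such that, for $m\ge m_0$, every frame
kernel $W\ge0$ on $[0,r]$ with $\Lambda_m(W)\le\tau_m$ is partite. Otherwise
there is a sequence of counterexamples with $m\to\infty$. By
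Lemma~\ref{blowup} they satisfy $W\le3$ and have Motzkin--Straus bounds
$\tau_m/(m-1)\to1-1/r$. So they are asymptotically partite by
Proposition~\ref{stable}. Lemma~\ref{blowup} also gives \eqref{eq:hyp} with
$t=3$ and $\kappa=2\kappa_m/3$. This contradicts case (N) of
Proposition~\ref{exact}.

Fix $m\ge m_0$. Suppose there are frames with $k\to\infty$ and
$\Lambda_m(Q_\ell)\le\tau_m$, none of which is a union of unbiased bases. Take
$\nu$, $W$ and $H$ from Proposition~\ref{limit}. By the claim, $W$ is partite.

Choose $m$ points distributed over its parts as in the Tur\'an graph. Their
$H$-matrix dominates the adjacency matrix of this connected graph, and its
largest eigenvalue is at most $\tau_m$. By the Perron--Frobenius theorem the
two matrices agree. So $H=W=1$ between parts. There $\nu$ has mean zero,
variance one and support of diameter two, so it is supported on $\{\pm1\}$.
Within parts it is supported on $\{0\}$.

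It follows that $|q_\ell|-q_\ell^2\to0$ in $L^1$. Hence $|q_\ell|$ and
$q_\ell^2$ both tend to $W$ in the cut norm, and expanding the square gives
$\iint(|q_\ell|-W)^2\to0$. Approximating the parts by unions of steps, we see
that $q_\ell$ is asymptotically partite. For an admissible configuration,
Lemma~\ref{average} applied to $z_{ij}=q_\ell(v_i,v_j)$ gives \eqref{eq:hyp}
with $t=\lceil m/r\rceil$ and $\kappa=\kappa_m$. Case (F) of
Proposition~\ref{exact}, with $B=m$, shows that $q_\ell$ is eventually
partite. This is a contradiction.

Thus, for large $k$, every frame other than a union of unbiased bases has
$\Lambda_m(Q)>\tau_m$. For a union of unbiased bases, \eqref{eq:count} gives
$\E\omega=1+o(1)$ when each class is filled at random from its own basis. So
an admissible configuration of this form exists for large $k$. Up to signs,
$Q$ then contains the adjacency matrix of the Tur\'an graph, and
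$\Lambda_m(Q)=\tau_m$ by \eqref{eq:upper}. The theorem follows from
\eqref{eq:error}.
\end{proof}

The restricted isometry constant of order $m$ of the vectors $g_u$ is
$\max_{|S|=m}\|Q_S\|/\sqrt k$. Since \eqref{eq:upper} bounds both ends of the
spectrum, we obtain the following.

\begin{corollary}
For $m\ge m_0$ and $k\ge k_0$, every real unit norm tight frame of $rk$
vectors in $\R^k$ has restricted isometry constant of order $m$ at least
$\tau_m/\sqrt k$. Equality holds exactly for $r$ mutually unbiased bases.
\end{corollary}

\begin{example}{\it Hadamard matrices and Kerdock sets.}
For $r=2$ the bound is $\frac12+\frac12\sqrt{\lfloor m^2/4\rfloor/k}$. In the
range of the theorem, it is attained if and only if there is a Hadamard
matrix of order $k$. For $k=4^j$, Kerdock sets give $k/2+1$ real mutually
unbiased bases \cite{CCKS}. So for every $r$, the theorem determines the
optimal error and all optimal uniform frames in these dimensions, once $j$ is
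large.
\end{example}

\begin{example}{\it Two-uniform frames.}
For a sequence of real two-uniform frames of redundancy $r$, the kernel $W$ in
Proposition~\ref{limit} is the constant $\sqrt{1-1/r}$. Hence
$\Lambda_m(Q)\to(m-1)\sqrt{1-1/r}$, which is the limit of the upper bound in
\cite{BP}. This exceeds $\tau_m$ as soon as $m\ge2r$. For frames from
symmetric conference matrices, the excess $e_m^\infty(F)-\frac12$ is larger
than that of two unbiased bases by a factor that tends to $\sqrt2$ as first
$k$ and then $m$ grow. For $m=2$ the comparison is reversed, so some lower
bound on $m$ is needed in Theorem~\ref{main}.
\end{example}

\begin{example}{\it Complex frames.}
The theorem is special to real frames. A skew-symmetric conference matrix $C$
of order $2k$ gives a complex two-uniform frame with
$Q=i\sqrt{k/(2k-1)}\,C$ \cite{SH,BP}. By Pick's inequality \cite{Pi}, a real
skew-symmetric matrix of order $m$ with entries in $[-1,1]$ has norm at most
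$\cot(\pi/2m)$. So $\Lambda_m(Q)\le(\sqrt2/\pi+o(1))\,m$, which is less than
$\tau_m$ for $r=2$ and large $m$ and $k$.
\end{example}

\begin{prob}
Can one take $m_0=2r$ in Theorem~\ref{main}? Which frames are optimal when the
redundancy is not an integer, and which are optimal over the complex numbers?
\end{prob}

\end{document}
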